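\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\He}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}

\title[The $L^p$ threshold for Heisenberg couplings]{Couplings of Heisenberg Brownian motions: the $L^p$ threshold and the growth of the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study arbitrary couplings of two Brownian motions on the Heisenberg group whose starting points have different horizontal projections. Bonnefont and Juillet proved that co-adapted couplings are unbounded in $L^p$ for $p\geq2$. We remove the co-adaptedness assumption and find the exact range of $p$. For $p>1$, the largest $L^p$ distance reached before time $T$ grows at least like a power of $T$, whatever the coupling. This answers a question of Kuwada in the negative. For $p=1$, we construct a co-adapted coupling that stays bounded.

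We also determine the optimal growth of co-adapted couplings for every $p\in[1,\infty]$, and show that for $2\leq p<\infty$ non co-adapted couplings achieve a strictly smaller exponent.

The results hold on the Heisenberg groups of every dimension, and the negative answer holds on every non-abelian Carnot group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$L^\infty$ control}
This paper is about a question that originates in \cite[Remark 4.4]{Ku} and was formulated explicitly by Bonnefont and Juillet \cite{BJ}. Let $\He$ be the Heisenberg group and $d_\He$ its Carnot--Carath\'eodory distance. A \emph{coupling from $(a,a')$} is a pair $(\B,\B')$ of Heisenberg Brownian motions, started at $a$ and $a'$ and defined on the same probability space. We write
\[
d_t=d_\He(\B_t,\B'_t),
\]
and $R_0$ for the Euclidean distance between the horizontal projections of $a$ and $a'$. The remaining definitions are in Section \ref{sec:prelim}.

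By H.-Q. Li's gradient estimate \cite{Li} and Kuwada's duality \cite{Ku}, there is a constant $C$ such that, for each fixed $t$, some coupling satisfies $d_t\leq Cd_\He(a,a')$ almost surely. Kuwada's question is whether one coupling can do this for all $t$. On a Riemannian manifold with non-negative Ricci curvature the answer is yes, with $C=1$ (see \cite{vRS}). On $\He$ the case $R_0=0$ is trivial, since the synchronous coupling then keeps $d_t$ constant.

For $R_0>0$, the main theorem of \cite{BJ} states that every \emph{co-adapted} coupling satisfies $\sup_t\|d_t\|_p=\infty$ for $p\geq2$. Our main result covers all couplings and all $p>1$, and it is quantitative.

\begin{theo}\label{thm:main}
For every $p\in(1,\infty]$ there exist $c,\gamma>0$ such that every coupling with $R_0>0$, co-adapted or not, satisfies
\[
\sup_{0\leq t\leq T}\|d_t\|_p\geq c\,R_0\Big(\frac{T}{R_0^2}\Big)^{\gamma}\qquad\text{for all }T>0.
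\]
In particular, Kuwada's question has a negative answer.
\end{theo}

\subsection{$L^p$ control: the threshold}
It is also proved in \cite{BJ} that the reflection coupling is bounded in $L^p$ exactly when $p<1$. Whether some co-adapted coupling is bounded for $p\in[1,2)$ is left open there. Theorem \ref{thm:main} settles $1<p<2$. At $p=1$ the answer is different.

\begin{theo}\label{thm:L1}
There exists $C>0$ such that, for all $a,a'\in\He$, some co-adapted coupling from $(a,a')$ satisfies $\sup_{t\geq0}\E[d_t]\leq C\,d_\He(a,a')$.
\end{theo}

Set
\[
\Phi_p(T;a,a')=\inf\ \sup_{0\leq t\leq T}\|d_t\|_p,
\]
where the infimum is over all couplings from $(a,a')$. Let $\Phi_p^{\ad}$ be the same infimum over co-adapted couplings. The two theorems give at once:

\begin{coro}
Let $p\in(0,\infty]$. If $R_0>0$, a coupling with $\sup_{t\geq0}\|d_t\|_p<\infty$ exists if and only if $p\leq1$. For each $T>0$, the ratio $\Phi_p(T;a,a')/d_\He(a,a')$ is bounded over $a\neq a'$ if and only if $p\leq1$. Both statements remain true within the class of co-adapted couplings.
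\end{coro}

\subsection{Two results on the rate of growth}
For co-adapted couplings we obtain the exact order of growth.

\begin{theo}\label{thm:sharp}
Let $p\in[1,\infty]$ and $\alpha=\min\{\frac12-\frac1{2p},\frac14\}$. For all $a,a'\in\He$ and $T>0$,
\[
\Phi^{\ad}_p(T;a,a')\asymp d_\He(a,a')+R_0^{1-2\alpha}\,T^{\alpha},
\]
with constants depending only on $p$.
\end{theo}

Since the threshold is the same for both classes of couplings, one might expect the rates to agree too. They do not.

\begin{theo}\label{thm:gain}
For every $p\in[2,\infty)$ there exist $C>0$ and $\gamma'\in(0,\frac14)$ such that, for all $a,a'\in\He$ and $T>0$,
\[
\Phi_p(T;a,a')\leq C\big(d_\He(a,a')+R_0^{1-2\gamma'}\,T^{\gamma'}\big).
\]
\end{theo}

Thus, for $p>1$ and $R_0>0$, $\Phi_p$ lies between two positive powers of $T$ as $T\to\infty$. We do not determine its exact exponent, and the values of $\gamma$ and $\gamma'$ in our proofs are not optimised.

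\subsection{Comparison with earlier work}
Successful co-adapted couplings on $\He$ go back to Ben Arous, Cranston and Kendall \cite{BCK} and Kendall \cite{K}. The idea of alternating reflection and synchronous phases, which we use for Theorem \ref{thm:L1}, comes from that line of work. What we add is the uniform $L^1$ estimate, which needs no information on the heat kernel.

For $1<p<\infty$, the upper bounds in Theorem \ref{thm:sharp} are attained by the reflection and synchronous couplings considered in \cite{BJ}. The new parts are the lower bound and the endpoints $p=1,\infty$. Our coupling for $p=\infty$ is an explicit relative of the parallel couplings of \cite{BGNT}, and its estimate is a pathwise analogue of Baudoin's Wasserstein bounds for Riemannian approximations \cite{Ba}.

Banerjee, Gordina and Mariano \cite{BGM} showed that non co-adapted couplings can meet faster than co-adapted ones; see \cite{Be,LN,ABBF} for further constructions. These works concern coupling times and total variation. Transport inequalities on path space, for a cost of Cameron--Martin type, are studied in \cite{FKLLR}. As far as we know, \cite{BJ} contains the best previous results on the problem considered here.

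\medskip
Section \ref{sec:prelim} fixes the notation. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorems \ref{thm:L1} and \ref{thm:sharp} in Section \ref{sec:ad}, and Theorem \ref{thm:gain} in Section \ref{sec:gain}. These three sections are independent of each other. Section \ref{sec:gene} treats other groups.

\section{Couplings on the Heisenberg group}\label{sec:prelim}

\subsection{The Heisenberg group}
For $v=(x,y)\in\R^2$ put $\Omega v=v^\perp=(-y,x)$ and $v\times v'=v^\perp\cdot v'$. The group $\He$ is $\R^2\times\R$ with the product
\[
(v,z)(v',z')=(v+v',\,z+z'+\tfrac12v\times v').
\]
We write $\pi(v,z)=v$. The left-invariant fields $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$, declared orthonormal, define the geodesic distance $d_\He$. It is invariant under left translations and under rotations of $v$, it is homogeneous for the dilations $(v,z)\mapsto(\lambda v,\lambda^2z)$, and $d_\He(0,(v,z))\asymp|v|+|z|^{1/2}$.

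A Heisenberg Brownian motion is a process $\B=(B,A)$, where $B=(B^1,B^2)$ is a planar Brownian motion and $dA=\frac12B\times dB$. Its increments $\B_s^{-1}\B_t$ over disjoint intervals are independent, and each has the law of $\B_0^{-1}\B_1$ dilated by $\sqrt{t-s}$. For a coupling we set
\[
\B_t^{-1}\B'_t=(D_t,Z_t),\qquad R_t=|D_t|,\qquad\text{so that}\qquad d_t\asymp R_t+|Z_t|^{1/2}.
\]

Multiplying $\B'$ by a central element only adds a constant to $Z$. Together with the symmetries above, this reduces all our \emph{upper} bounds to the case
\begin{equation}\label{eq:normal}
a=(0,0,0),\qquad a'=(1,0,0).
\end{equation}
The letters $c,C$ denote positive constants, which may depend on $p$.

\subsection{Co-adapted couplings}
A coupling is co-adapted if $B$ and $B'$ are Brownian motions for a common filtration $(\F_t)$. Then $d\langle B^i,B'^j\rangle=J^{ij}dt$, where the matrix $J$ has operator norm at most $1$ by the Kunita--Watanabe inequality. As in \cite{K,BJ}, It\^o's formula applied to $Z=A'-A-\frac12B\times B'$ gives
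\begin{equation}\label{eq:Z}
dZ=\tfrac12D\times(dB+dB')+\beta\,dt,\qquad\beta=-\tfrac12(J^{12}-J^{21}).
\end{equation}
Let $u=D/R$, with $u=(1,0)$ when $R=0$. Put $\kappa=1-u^\perp\cdot Ju^\perp\in[0,2]$, and let $W$ be the real Brownian motion $\int u^\perp\cdot dB$.

\begin{lemme}\label{lem:sde}
We have $dR=\mathbf 1_{R>0}\,u\cdot dD+dV$, where $V$ is continuous and nondecreasing, $V_0=0$ and $\kappa\,dt\leq R\,dV$. Moreover,
\[
d\langle Z\rangle\leq R^2dt,\quad d\langle Z,W\rangle=R(1-\tfrac\kappa2)dt,\quad|d\langle R,W\rangle|\leq\sqrt{2\kappa}\,dt,\quad|\beta|\leq\sqrt{2\kappa}.
\]
\end{lemme}

\begin{proof}
On $\{R=0\}$ the quadratic variation of $D$ vanishes, so $J=\Id$ and $\kappa=0$ there for almost every $t$. The drift of $\sqrt{R^2+\eps^2}$ is at least $\kappa/\sqrt{R^2+\eps^2}$. Letting $\eps\to0$ gives the first assertion. The two brackets involving $Z$ are read from \eqref{eq:Z}. Finally,
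\[
d\langle R,W\rangle=(u^\perp\cdot Ju)\,dt,\qquad2\beta=u^\perp\cdot Ju-u\cdot Ju^\perp.
\]
As $|Ju^\perp|\leq1$ and $|J^Tu^\perp|\leq1$, the squares of $u\cdot Ju^\perp$ and $u^\perp\cdot Ju$ are at most $1-(1-\kappa)^2\leq2\kappa$.
\end{proof}

\section{Non-existence of couplings at bounded $L^p$ distance}\label{sec:main}

For a general coupling, $(D,Z)$ need not be a semimartingale. We use only the identity $\E F(\B)=\E F(\B')$, valid for every integrable function $F$ of the increments. We look for an $F$ whose horizontal gradient is almost a fixed unit vector placed at time $0$.

Let $E$ be a finite set of times and $F$ a polynomial on $\He^E$. Write $X_u,Y_u$ for the fields acting on the variable indexed by $u\in E$, and $\nabla_uF$ for the row $(X_uF,Y_uF)$. The symbol $\partial$ ranges over these $2|E|$ fields. For $\rho>0$ set
\[
F^*_\rho=\sum_{r\geq0}\frac{\rho^r}{r!}\sum_{\partial_1,\dots,\partial_r}|\partial_1\cdots\partial_rF|.
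\]
The sum is finite, since each $\partial$ lowers the homogeneous degree. We abbreviate $F((\B_u)_{u\in E})$ to $F(\B)$.

\begin{prop}\label{prop:test}
Let $q\in[2,\infty)$. There are $\lambda,\eta,\delta\in(0,1)$ and $C>0$ with the following property. For every $T>0$, every integer $N\geq0$ and every unit row vector $e$, there exist a set $E\subset[0,T]$ of $3^N$ times containing $0$, and a polynomial $F$ on $\He^E$ invariant under simultaneous left translations, such that
\[
\sum_{u\in E}\big\|\mathbf 1_{u=0}\,e-\nabla_uF(\B)\big\|_q\leq\lambda^N,\qquad\|F^*_\rho(\B)\|_q\leq C\sqrt T,
\]
where $\rho=\delta\eta^N\sqrt T$.
\end{prop}

We first deduce the theorem. The rest of the section proves the proposition.

\subsection{Proof of Theorem \ref{thm:main}}
We may assume $1<p\leq2$, $R_0=1$, $T\geq1$ and $M:=\sup_{t\leq T}\|d_t\|_p<\infty$. Let $q'=(p+1)/2$, let $q$ be its conjugate exponent, and put $\nu=p/q'\in(1,2)$. Apply Proposition \ref{prop:test} with $eD_0=1$, and set
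\[
L=\sum_{u\in E}\nabla_uF(\B)\,D_u,\qquad d_*=\max_{u\in E}d_u.
\]
H\"older's inequality gives $|1-\E L|\leq\lambda^NM$. We claim that
\begin{equation}\label{eq:taylor}
|F(\B')-F(\B)-L|\leq(d_*/\rho)^{\nu}\big(F^*_\rho(\B)+|F(\B')|\big).
\end{equation}

Join each $\B_u$ to $\B'_u$ by a geodesic of constant speed, parametrised by $[0,1]$. Along the resulting curve in $\He^E$, the derivative of any function $P$ is $\sum_\partial c_\partial\,\partial P$. The controls satisfy $|c_\partial|\leq d_*$ and $\int_0^1(c_{X_u},c_{Y_u})=D_u$. Iterating this identity gives the Chen--Fliess expansion of $F(\B')$, a finite combination of the values $\partial_1\cdots\partial_rF(\B)$ with coefficients bounded by $d_*^r/r!$. The terms of orders $0$ and $1$ are $F(\B)$ and $L$. So if $d_*\leq\rho$, the left side of \eqref{eq:taylor} is at most $(d_*/\rho)^2F^*_\rho(\B)$. If $d_*>\rho$, we use instead $|F(\B)|+|L|\leq(d_*/\rho)F^*_\rho(\B)$. This proves \eqref{eq:taylor}.

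The variables $F(\B)$ and $F(\B')$ have the same law, and $\E d_*^p\leq3^NM^p$. Hence \eqref{eq:taylor} gives $|\E L|\leq C\sqrt T\,(3^NM^p/\rho^p)^{1/q'}$, and therefore
\[
1\leq\lambda^NM+C\,T^{-(\nu-1)/2}(3\eta^{-2})^NM^\nu.
\]
Take the largest $N$ with $(3\eta^{-2})^N\leq T^{(\nu-1)/4}$. Then either $M\geq\frac12\lambda^{-N}$ or $M^\nu\geq cT^{(\nu-1)/4}$. In both cases $M\geq cT^\gamma$ for some $\gamma=\gamma(p)>0$. \qed

\subsection{A family of disjoint windows}
Let $\eta\leq1/3$, to be fixed later, and put $\ell_k=\eta^{2k}T$. We construct sets $E_0\subset\dots\subset E_N=E$, each point $t$ carrying a sign $\sigma(t)$. Start with $E_0=\{0\}$ and $\sigma(0)=1$. Each $t\in E_k$ produces a \emph{window of level $k+1$}, the closed interval $I_{k+1}(t)$ with endpoints
\[
t+\sigma(t)\ell_{k+1}\qquad\text{and}\qquad t+2\sigma(t)\ell_{k+1}.
\]
These endpoints receive the signs $-\sigma(t)$ and $\sigma(t)$ respectively. Adding them to $E_k$, for all $t$, gives $E_{k+1}$.

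All windows lie in $(0,T)$ and are pairwise disjoint. To see this, call \emph{room} of $t\in E_k$ the open interval between $t$ and $t+\sigma(t)\ell_k/2$. Since $5\ell_{k+1}<\ell_k$, this room contains $I_{k+1}(t)$ and the three rooms, at stage $k+1$, of $t$ and of the two new endpoints. These four sets are disjoint. By induction, the rooms at stage $k$ are disjoint from each other and from all windows of level at most $k$. In particular $|E_k|=3^k$.

To a window $I=I_k(t)=[s,s']$ we attach the following functions of $(b_u)\in\He^E$:
\[
\xi_I=(v_I,z_I)=b_s^{-1}b_{s'},\qquad g_I=\pi(b_t)-\tfrac12\big(\pi(b_s)+\pi(b_{s'})\big).
\]
They are invariant under simultaneous left translations. Their values can be prescribed freely, level by level, so their coordinates are algebraically independent. When evaluated at $\B$, the $\xi_I$ are independent random variables.

If $b_s$ and $b_{s'}$ move with horizontal velocities $h$ and $h'$, the group law gives
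\begin{equation}\label{eq:var}
\dot v_I=h'-h,\qquad\dot z_I=\tfrac12\,\Omega v_I\cdot(h+h').
\end{equation}
For a parameter $\theta\in(0,1)$, define a column vector and two matrices by
\[
\Psi_I=g_I+\frac{\theta}{|I|}z_I\,\Omega v_I,\qquad K_I^\pm=\frac12\Big(\Id-\frac\theta{|I|}\big((\Omega v_I)(\Omega v_I)^T\pm2z_I\Omega\big)\Big).
\]
By \eqref{eq:var}, the only nonzero gradients of $\Psi_I$ are
\begin{equation}\label{eq:Psi}
\nabla_t\Psi_I=\Id,\qquad\nabla_s\Psi_I=-K_I^-,\qquad\nabla_{s'}\Psi_I=-K_I^+.
\end{equation}

Evaluated at $\B$, we have $2K_I^\pm=\Id-\theta S^\pm$, where the law of $S^\pm$ does not depend on $I$ and has moments of all orders. Crucially, $\E S^\pm=\Id$. For a unit row vector $w$, Taylor's formula gives $\E|w-\theta wS^\pm|^{2q}\leq1-2q\theta+C\theta^2$. We can therefore fix $\theta=\theta(q)$ such that
\begin{equation}\label{eq:contr}
\|wK_I^\pm(\B)\|_{2q}\leq\tfrac12(1-\tfrac\theta2)|w|\qquad\text{for every row vector }w.
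\end{equation}

Thus subtracting the gradient of $w\Psi_I$ replaces a vector $w$ at time $t$ by two random vectors of smaller total norm. When we iterate, $w$ is random and its own derivatives create errors, which must be corrected in turn. The scheme is in the spirit of Nash's iteration, and we control the loss of derivatives by the classical device of Cauchy estimates.

\subsection{Norms on polynomials}
Let $\mathcal P_k$ be the space of polynomials $P=\sum_GG\,P_G$ of the following form. Each $P_G$ is a polynomial in the $\xi_I$ of level at most $k$. Each $G$ is a product, possibly empty, of coordinates of the $g_I$, with at most one factor from each of the levels $1,\dots,k$. We allow vector or matrix values, measured in operator norm. By \eqref{eq:var}, every $\partial$ preserves $\mathcal P_k$.

There is $\Lambda=\Lambda(q)$ such that
\begin{equation}\label{eq:gauss}
\|G(\B)\|_{2q}\leq\omega(G):=\prod\Lambda\sqrt{|I|},
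\end{equation}
where the product is over the windows occurring in $G$. Indeed, a factor of level $j$ is the Wiener integral of a function bounded by $1$ on an interval of length $2\ell_j$. Divide it by $\sqrt{\ell_j}$. The $n$ factors of $G$ then form a centred Gaussian vector $\Gamma$ whose covariances, between levels $i$ and $j$, are bounded by $2\eta^{|i-j|}$. As $\eta\leq1/3$, its covariance matrix is at most $4\,\Id$. Hence $\E\prod_j|\Gamma_j|^{2q}\leq C^n\E e^{|\Gamma|^2/16}\leq(C\sqrt2)^n$, which is \eqref{eq:gauss}.

Define
\[
[P]=\sum_G\omega(G)\,\|P_G(\B)\|_{2q},\qquad[P]_\rho=\sum_{r\geq0}\frac{\rho^r}{r!}\sum_{\partial_1,\dots,\partial_r}[\partial_1\cdots\partial_rP].
\]
By \eqref{eq:gauss} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dom}
\|P(\B)\|_q\leq[P],\qquad\|P^*_\rho(\B)\|_q\leq[P]_\rho.
\end{equation}

\begin{lemme}\label{lem:norm}
There is $C_0=C_0(q)\geq1$ such that the following holds for $\delta\leq1$ and $\rho_k=\delta\sqrt{\ell_k}$. If $P\in\mathcal P_k$ is row-valued and $I$ has level $k+1$, then
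\begin{align*}
[PK_I^\pm]_{\rho_{k+1}}&\leq\big(\tfrac12(1-\tfrac\theta2)+C_0\delta\big)[P]_{\rho_{k+1}},\\
[P\Psi_I]_{\rho_{k+1}}&\leq C_0\sqrt{\ell_{k+1}}\,[P]_{\rho_{k+1}},\\
\sum_\partial[\partial P]_{\rho_{k+1}}&\leq\frac2{\rho_k}[P]_{\rho_k}.
\end{align*}
\end{lemme}

\begin{proof}
Let $Q$ be a polynomial in $(\xi_I,g_I)$ of degree at most one in $g_I$. Since $\xi_I$ is independent of the $\xi_{I'}$ of lower level, $[PQ]\leq[P][Q]$. For the same reason, \eqref{eq:contr} gives $[PK_I^\pm]\leq\frac12(1-\frac\theta2)[P]$. These bounds also apply to the derivatives of $P$ and $Q$. Leibniz's rule then yields
\[
[PQ]_\rho\leq[P]_\rho[Q]_\rho,\qquad[PK_I^\pm]_\rho\leq\big(\tfrac12(1-\tfrac\theta2)+[K_I^\pm]_\rho-[K_I^\pm]\big)[P]_\rho.
\]
At most six fields $\partial$ act nontrivially on $K_I^\pm$ and $\Psi_I$, and their derivatives of order $r\geq4$ vanish. By scaling, their derivatives of order $r$ have norms at most $C|I|^{-r/2}$ and $C|I|^{(1-r)/2}$ respectively. This gives the first two estimates. The third follows from $r\rho_{k+1}^{r-1}(\rho_k-\rho_{k+1})\leq\rho_k^r$.
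\end{proof}

\subsection{Proof of Proposition \ref{prop:test}}
Take $\delta=\theta/(16C_0)$ and $\eta=\theta\delta/(16C_0)$. Starting from $F_0=0$, define
\[
m^k_u=\mathbf 1_{u=0}\,e-\nabla_uF_k,\qquad F_{k+1}=F_k+\sum_{t\in E_k}m^k_t\,\Psi_{I_{k+1}(t)}.
\]
Then $F_k,m^k_u\in\mathcal P_k$, and $m^k_u=0$ for $u\notin E_k$. By \eqref{eq:Psi}, the values of $m^{k+1}$ at the two endpoints of $I=I_{k+1}(t)$ are $m^k_tK_I^-$ and $m^k_tK_I^+$. At a point $u\in E_k$ the term $m^k_u$ cancels, leaving
\[
m^{k+1}_u=-\sum_{t\in E_k}\big((X_um^k_t)\Psi_{I_{k+1}(t)},\ (Y_um^k_t)\Psi_{I_{k+1}(t)}\big).
\]
Put $\Sigma_k=\sum_u[m^k_u]_{\rho_k}$, so that $\Sigma_0=1$. Lemma \ref{lem:norm} gives
\[
\Sigma_{k+1}\leq\Big(1-\frac\theta2+2C_0\delta+\frac{2C_0\eta}\delta\Big)\Sigma_k=\Big(1-\frac\theta4\Big)\Sigma_k.
\]
It also gives $[F_N]_{\rho_N}\leq C_0\sum_{k<N}\sqrt{\ell_{k+1}}\,\Sigma_k\leq C_0\sqrt T$. By \eqref{eq:dom}, the proposition holds with $F=F_N$ and $\lambda=1-\theta/4$. \qed

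\section{Optimal co-adapted couplings}\label{sec:ad}

Under \eqref{eq:normal}, we call a phase \emph{synchronous} if $dB'=dB$, and a \emph{reflection} if $dB'=(-dB^1,dB^2)$. For a coupling made of such phases, with no reflection once $R=0$, we have $D=(R,0)$ and $dZ=R\,dB^2$. The process $R$ is a nonnegative martingale, with $dR=-2dB^1$ during reflections and $dR=0$ otherwise.

\subsection{Proof of Theorem \ref{thm:L1}}
\emph{The coupling.} It consists of cycles $[\tau_n,\tau_{n+1})$, with $\tau_0=0$. Cycle $n$ starts at $(R,Z)=(r_n,0)$, where $r_0=1$. We reflect until $R$ reaches a value $r_{n+1}\in\{r_n/2,2r_n\}$, and then move synchronously until $Z=0$.

The sequence $(r_n)$ is a random walk on $2^{\mathbb Z}$ that goes up with probability $1/3$, so $r_n\to0$. If $\tau_\infty=\lim\tau_n$ is finite, the two motions meet at that time by continuity, and we keep them together. Starting from $r$, the expected number of visits of the walk to $r'$ is
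\begin{equation}\label{eq:green}
G(r,r')=3\min(1,r/r').
\end{equation}

\emph{One cycle.} Put $s_n=(\tau_{n+1}-\tau_n)/r_n^2$ and $\zeta_n=r_n^{-1}\sup_{[\tau_n,\tau_{n+1}]}|Z|^{1/2}$. By scaling, $(s_n,\zeta_n)$ is independent of $\F_{\tau_n}$ and has the law of $(s_0,\zeta_0)$. In the reflection phase of cycle $0$, the duration and $\sup|Z|$ have moments of all orders. In the synchronous phase, $Z$ is a Brownian motion of variance $1/4$ or $4$, run from some $z$ until it hits $0$. The probability that $|Z|$ exceeds $x$ is at most $|z|/x$, and the probability that the phase lasts longer than $x$ is at most $2|z|/\sqrt x$. Hence $\P(\zeta_0>x)\leq Cx^{-2}$ and $\P(s_0>x)\leq Cx^{-1/2}$. In particular,
\[
\E[\zeta_0s_0^{1/8}]\leq\|\zeta_0\|_{3/2}\|s_0^{1/8}\|_3<\infty.
\]

\emph{Summation over the cycles.} Fix $t>0$. We have $\E R_t=1$ and $\E|Z_t|^{1/2}=\sum_{r\in2^{\mathbb Z}}S_r$, where
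\[
S_r=\sum_n\E\big[|Z_t|^{1/2};\ \tau_n\leq t<\tau_{n+1},\ r_n=r\big].
\]
During cycle $n$, the martingale $Z$ starts at $0$ and satisfies $d\langle Z\rangle\leq4r_n^2\,dt$. Conditioning on $\F_{\tau_n}$ gives
\[
S_r\leq G(1,r)(2r\sqrt t)^{1/2}\leq C(t/r^2)^{1/4}.
\]
For a second bound, we use $|Z_t|^{1/2}\leq r_n\zeta_n$ and $\mathbf 1_{t<\tau_{n+1}}\leq t^{-1/8}\sum_{i\leq n}s_i^{1/8}r_i^{1/4}$. We separate the term $i=n$. For $i<n$ we apply the Markov property at $\tau_n$, $\tau_{i+1}$ and $\tau_i$. With \eqref{eq:green}, this gives
\begin{align*}
S_r&\leq Crt^{-1/8}\Big(r^{1/4}G(1,r)+\sum_{r'\in2^{\mathbb Z}}r'^{1/4}G(1,r')\,G(2r',r)\Big)\\
&\leq Crt^{-1/8}\sum_{r'\in2^{\mathbb Z}}r'^{-3/4}\min(1,r'/r)\leq C(r^2/t)^{1/8}.
\end{align*}
Using the first bound for $r^2\geq t$ and the second for $r^2<t$, we get $\sum_rS_r\leq C$, uniformly in $t$. \qed

\subsection{The upper bound in Theorem \ref{thm:sharp}}
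Assume \eqref{eq:normal}. The case $p=1$ is Theorem \ref{thm:L1}.

For $1<p<2$, reflect until the time $\tau$ when $R$ hits $0$, and then move synchronously. Precise asymptotics for this coupling are in \cite{BJ}, but the following bound is enough. Since $\P(\tau>s)\leq s^{-1/2}$, we have $\E(\tau\wedge t)^{p/2}\leq Ct^{(p-1)/2}$. Also $\langle Z\rangle_t\leq(\tau\wedge t)\sup_{[0,t]}R^2$. The Burkholder--Davis--Gundy inequality, applied to $Z$ and then to $R$, gives
\[
\E d_t^p\leq C\,\E\Big[\sup_{[0,t]}R^p+(\tau\wedge t)^{p/2}\Big]\leq C(1+t^{(p-1)/2}).
\]

For $2\leq p\leq\infty$, identify $\R^2$ with $\mathbb C$ and set
\[
dB'=e^{2i\varphi}dB,\qquad\varphi=\arctan\frac{Z}{2T}.
\]
With \eqref{eq:Z}, this is an equation for $(D,Z)$ with smooth coefficients. In terms of the Brownian motion $d\tilde B=e^{i\varphi}dB$,
\begin{align*}
d(R^2)&=-4\sin\varphi\;D\times d\tilde B+8\sin^2\varphi\,dt,\\
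dZ&=\cos\varphi\;D\times d\tilde B-2\sin\varphi\cos\varphi\,dt.
\end{align*}
Since $Z/T=2\tan\varphi$, It\^o's formula reduces to
\[
d\Big(R^2+\frac{Z^2}T\Big)=\frac{R^2\cos^2\varphi}{T}\,dt.
\]
By Gronwall's lemma, $R_t^2+Z_t^2/T\leq e^{t/T}$. So there is no explosion, and almost surely $d_t\leq C(1+T^{1/4})$ for all $t\leq T$. \qed

\subsection{The lower bound in Theorem \ref{thm:sharp}}
Fix a co-adapted coupling with $R_0>0$. The function $m(t)=\E R_t$ is finite and nondecreasing. The next lemma says that the distance must become large on any interval where $m$ is almost constant.

\begin{lemme}\label{lem:local}
There are $\eps,c>0$ such that, for $p\in[1,2]$, $s\geq0$ and $h>0$,
\[
m(s+h)\leq(1+\eps)m(s)\quad\Longrightarrow\quad\E[d_s^p+d_{s+h}^p]\geq c\,m(s)\,h^{(p-1)/2}.
\]
\end{lemme}

Assume the lemma for the moment. Put $h_j=\eps T(1+\eps)^{-j-1}$ for $j\geq0$, and $t_j=\sum_{i<j}h_i\leq T$. Since $m(T)<\infty$, there is a first $j$ with $m(t_{j+1})\leq(1+\eps)m(t_j)$. It satisfies $m(t_j)\geq(1+\eps)^jR_0$. Therefore, for $p\in[1,2]$,
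\[
\sup_{t\leq T}\E d_t^p\geq c\,(1+\eps)^jR_0\,h_j^{(p-1)/2}\geq c'R_0T^{(p-1)/2}.
\]
For $p>2$ we use $\|d_t\|_p\geq\|d_t\|_2$. As $d_0=d_\He(a,a')$, Theorem \ref{thm:sharp} follows.

\begin{proof}[Proof of Lemma \ref{lem:local}]
By a time shift and a dilation, take $s=0$ and $h=1$, the initial condition now being random. Write $m=\E R_0$ and take $\eps=44^{-2}$. The assumption gives $\E V_1\leq\eps m$, and $\E R_t\leq2m$ for $t\leq1$. Let $\tau_0=\inf\{t\geq0:R_t\geq1\}$, $\tau=\tau_0\wedge1$ and $\mathcal E=\{\tau_0\leq1\}$. Put $U_t=Z_t-Z_0$ and
\[
H_t=e^{t/2}\big(U_t\sin W_t+(1-t)R_t\cos W_t\big).
\]
Both $e^{t/2}\sin W_t$ and $e^{t/2}\cos W_t$ are martingales. By Lemma \ref{lem:sde}, the finite variation part of $dH$ is
\[
e^{t/2}\Big(\beta\sin W\,dt-\tfrac12R\kappa\cos W\,dt+(1-t)\big(\cos W\,dV-\sin W\,d\langle R,W\rangle\big)\Big).
\]
Before $\tau$ we have $R\leq1$ and $\kappa\,dt\leq dV$, so this is bounded in absolute value by $3\,dV+4\sqrt{2\kappa}\,dt$. Moreover,
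\[
\E\int_0^1\sqrt\kappa\,dt\leq\Big(\E\int_0^1R\,dt\Big)^{1/2}(\E V_1)^{1/2}\leq\sqrt{2\eps}\,m.
\]
The martingale part of $H$, stopped at $\tau$, is square integrable, and $H_0=R_0$. It follows that
\begin{equation}\label{eq:H}
m\leq\E H_\tau+11\sqrt\eps\,m\leq2\E|U_\tau|+2\E[R_\tau;\mathcal E]+\frac m4.
\end{equation}

By Lemma \ref{lem:sde} again, $\E U_\tau^2\leq2\E\int_0^\tau(R^2+2\kappa)dt\leq8m$. Also,
\[
|U_\tau|\leq\min(|U_\tau|,64)+\frac{U_\tau^2}{64}\leq64|U_1|^{p/2}+64R_\tau\mathbf 1_{\mathcal E}+\frac{U_\tau^2}{64}.
\]
So \eqref{eq:H} gives $m/2\leq128\,\E|U_1|^{p/2}+130\,\E[R_\tau;\mathcal E]$. Finally, $R$ is a submartingale and $R_\tau\geq1$ on $\mathcal E$, so
\[
\E[R_\tau;\mathcal E]\leq\E[R_1;\mathcal E]\leq\E[R_1;R_1\geq\tfrac12]+\tfrac12\E[R_\tau;\mathcal E].
\]
Hence $\E[R_\tau;\mathcal E]\leq4\E R_1^p$, and $m\leq C\,\E[d_0^p+d_1^p]$.
\end{proof}

\section{A non co-adapted coupling, by transport of paths}\label{sec:gain}

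Fix $p\in[2,\infty)$. Let $\B$ start at $0$ and put
\[
\B^\sigma_t=(\sigma,0,0)\,\B_t=\B_t\,(\sigma,0,\sigma B^2_t).
\]
As $\sigma$ varies, $\B^\sigma_t$ has horizontal velocity $(1,0)$ and vertical velocity $B^2_t$ in the left-invariant frame. The latter is of order $\sqrt T$, which accounts for the rate $T^{1/4}$ of the synchronous coupling. We reduce it by adding velocities that do not change the law of the path.

\begin{prop}\label{prop:field}
There exist $\mu\in(0,1)$ and $C_1>1$ with the following property. For all $T>0$ and all integers $N\geq0$, there are random variables $h_t\in\R^2$ and $\zeta_t\in\R$, for $t\leq T$, such that
\[
\|h_t\|_p\leq C_1^{N+1},\qquad\|\zeta_t\|_p\leq C_1\mu^N\sqrt T,
\]
and such that, for every finite $E\subset[0,T]$ and every $F\in\mathcal C_c^\infty(\He^E)$,
\begin{equation}\label{eq:cont}
\frac d{d\sigma}\E F(\B^\sigma)=\E\sum_{t\in E}\big(\nabla_tF(\B^\sigma)\,h_t+\partial_{z_t}F(\B^\sigma)\,\zeta_t\big).
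\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{thm:gain}}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $(\nu_\sigma)_{\sigma\in[0,1]}$ be a narrowly continuous family of probability measures on $\R^n$ that solves $\partial_\sigma\nu_\sigma+\operatorname{div}(w_\sigma\nu_\sigma)=0$, with $\iint|w_\sigma|^rd\nu_\sigma d\sigma<\infty$ for some $r>1$. Then there is a random absolutely continuous curve $\Gamma$ such that $\dot\Gamma(\sigma)=w_\sigma(\Gamma(\sigma))$ for almost every $\sigma$ and $\Gamma(\sigma)$ has law $\nu_\sigma$ for all $\sigma$.

Assume \eqref{eq:normal} and $T\geq1$; for $T<1$ the synchronous coupling suffices. Let $E=\{1,\dots,\lfloor T\rfloor\}$ and let $\nu_\sigma$ be the law of $(\B^\sigma_k)_{k\in E}$. By \eqref{eq:cont}, the principle applies with $r=3/2$. In the left-invariant frames, the components of $w_\sigma$ are the conditional expectations of $(h_k,\zeta_k)$ given $(\B^\sigma_k)_{k\in E}$.

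Let $(\bar h_k,\bar\zeta_k)$ be these components along $\Gamma$, and write $\Gamma_k(0)^{-1}\Gamma_k(\sigma)=(v,z)$. Then $\dot v=\bar h_k$ and $\dot z=\bar\zeta_k+\frac12v\times\bar h_k$, so
\[
d_\He(\Gamma_k(0),\Gamma_k(1))\leq C\int_0^1|\bar h_k|\,d\sigma+C\Big(\int_0^1|\bar\zeta_k|\,d\sigma\Big)^{1/2}.
\]
By Jensen's inequality, the $L^p$ norm of the right side is at most $C(\|h_k\|_p+\|\zeta_k\|_p^{1/2})$.

Complete $\Gamma(0)$ and $\Gamma(1)$ into Brownian paths from $a$ and $a'$, using the conditional laws given the positions at the times in $E$. Each path moves by $O(1)$ in $L^p$ during a unit of time. Hence
\[
\Phi_p(T;a,a')\leq C\big(C_1^N+\mu^{N/2}T^{1/4}\big).
\]
Taking the largest $N$ with $C_1^N\leq T^{1/8}$ proves the theorem. \qed

\subsection{A local deformation}
Let $k:[0,\infty)\to\R^2$ be Lipschitz and compactly supported, with $k(0)=0$. Replacing $B$ by $B+\eps k$ multiplies $\B_t$ on the right by $(\eps k(t),\,\eps\int_0^tk\times dB+O(\eps^2))$. Denote by $\partial_k$ the corresponding derivative of functionals.

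By a \emph{field} we mean a finite sum $\sU=\sum_i\phi_ik_i$ with random coefficients $\phi_i$. It acts as the derivation $\sum_i\phi_i\partial_{k_i}$. It gives $\B_t$ the horizontal velocity $\sU_t$ and the vertical velocity
\[
Z^{\sU}_t=\sum_i\phi_i\int_0^tk_i\times dB.
\]
If the $\phi_i$ are polynomials in Wiener integrals, Gaussian integration by parts reads
\[
\E[\sU F]=\E[\delta(\sU)F],\qquad\delta(\sU)=\sum_i\Big(\phi_i\int\dot k_i\cdot dB-\partial_{k_i}\phi_i\Big).
\]
Here and in the next lemma, $F$ is a smooth function, with polynomially bounded derivatives, of finitely many Wiener integrals and values of $\B$.

Let $f(x)=\sqrt2\sin\pi x$ and $g(x)=\sqrt2\sin2\pi x$ on $[0,1]$, extended by $0$. For an interval $I$, let $\G_I$ be the $\sigma$-field generated by the increments of $B$ outside $I$.

\begin{lemme}\label{lem:W}
There is a field $\sW$ supported in $[0,1]$, with $\sup_x\|\sW_x\|_p<\infty$, such that:
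\begin{enumerate}
\item[(i)] $\E[\sW F]=0$ for all $F$;
\item[(ii)] $Z^{\sW}_1=0$, and $\E Z^{\sW}_x=f(x)^2$ for $x\in[0,1]$;
\item[(iii)] $\|Z^{\sW}_x-\E[Z^{\sW}_{x'}\mid\G_I]\|_p\leq C|I|^{1/2}$ for $x,x'\in I\subset[0,1]$.
\end{enumerate}
\end{lemme}

\begin{proof}
Put $f_i=\int f\,dB^i$ and $g_i=\int g\,dB^i$ for $i=1,2$. These are four independent standard normal variables. Define
\[
\sU=\big(g_2(g_2f-f_2g),\,0\big),\qquad\sV=\big(0,\,g_1(g_1f-f_1g)\big),
\]
\[
\sW=[\sU,\sV]-\delta(\sU)\sV+\delta(\sV)\sU.
\]
Integration by parts gives
\begin{equation}\label{eq:biv}
\E[F\;\sW F']=\E[\sV F\;\sU F'-\sU F\;\sV F'].
\end{equation}
Taking $F=1$ proves (i).

By construction $Z^{\sU}_1=Z^{\sV}_1=0$. So $\sU$ and $\sV$ annihilate the three coordinates of $\B_1$. Then so does $\sW$, and $Z^{\sW}_1=0$. Applying \eqref{eq:biv} to the two coordinates of $B_x$, we get
\[
\E[B_x\times\sW_x]=-2\,\E[\sU_x\times\sV_x]=-2f(x)^2.
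\]
On the other hand, $\sW A_x=Z^{\sW}_x+\frac12B_x\times\sW_x$ has mean zero by (i). This proves (ii).

Finally, $Z^{\sW}_x$ is a fixed polynomial in the Wiener integrals of the bounded functions $f,g,\dot f,\dot g,f\mathbf 1_{[0,x]},g\mathbf 1_{[0,x]}$. Removing $I$ from the domains of integration changes it by $O(|I|^{1/2})$ in $L^p$. The result is $\G_I$-measurable, and it is the same for $x$ and $x'$. This proves (iii).
\end{proof}

By (ii) and Taylor's formula, $\|1-\theta Z^{\sW}_x\|_p\leq1-\theta f(x)^2+C\theta^2$ for small $\theta>0$. We fix $\theta$ so that the continuous function
\[
\lambda(x)=\|1-\theta Z^{\sW}_x\|_p\qquad\text{satisfies}\qquad\int_0^1\lambda(x)\,dx<1.
\]

For an interval $b=[u,u+\ell)\subset[0,\infty)$, let $\tilde B_x=\ell^{-1/2}(B_{u+\ell x}-B_u)$ and $\sW^b_{u+\ell x}=\ell^{-1/2}\sW_x(\tilde B)$. The vertical velocity of this field is $Z^b_{u+\ell x}=Z^{\sW}_x(\tilde B)$ on $b$, and it vanishes outside $b$. By (i), applied conditionally on $\G_b$,
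\begin{equation}\label{eq:divfree}
\E[c\,\sW^bF]=0\qquad\text{for every $\G_b$-measurable }c\in L^p.
\end{equation}

\subsection{Proof of Proposition \ref{prop:field}}
\emph{Construction.} Let $\Lambda$ be a large integer and put $\ell_j=T\Lambda^{-j}$. Given a shift $s$, the \emph{blocks of level $j$} are the intervals $s+\ell_j[n,n+1)$, $n\in\mathbb Z$, that meet $[0,T]$. Start from $\zeta^0_t=B^2_t$. For $j=1,\dots,N$ and a block $b\subset[0,\infty)$ of level $j$ with left endpoint $u$, set
\[
c_b=\E[\zeta^{j-1}_u\mid\G_b],\qquad\zeta^j_t=\zeta^{j-1}_t-\theta c_bZ^b_t\quad(t\in b).
\]
On a block not contained in $[0,\infty)$ we make no correction, and set $c_b=0$. By \eqref{eq:divfree}, the pair
\[
h=(1,0)-\theta\sum_bc_b\sW^b,\qquad\zeta=\zeta^N
\]
satisfies \eqref{eq:cont}.

\emph{Estimates for one shift.} Fix $t\in[0,T]$. Let $b_j$ be its block of level $j$, and $x_j\in[0,1)$ its relative position in $b_j$. Put
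\[
e_j=\|\zeta^j_t\|_p,\qquad r_j=\sqrt{\ell_j}+\sum_{1\leq i<j}\Lambda^{-(j-i)/2}\|c_{b_i}\|_p.
\]
In this step the constants do not depend on $\Lambda$.

Suppose $b_j\subset[0,\infty)$. For $i<j$, the variable $c_{b_i}$ is $\G_{b_j}$-measurable and independent of the increments in $b_i$. We apply Lemma \ref{lem:W}(iii) to each correction term in $\zeta^{j-1}=B^2-\theta\sum_{i<j}c_{b_i}Z^{b_i}$. This gives $\|\zeta^{j-1}_t-c_{b_j}\|_p\leq Cr_j$. Since $c_{b_j}$ is independent of $Z^{b_j}_t$, we obtain
\[
\|c_{b_j}\|_p\leq e_{j-1}+Cr_j,\qquad e_j\leq\lambda(x_j)\|c_{b_j}\|_p+Cr_j.
\]
Also $r_{j+1}=\Lambda^{-1/2}(r_j+\|c_{b_j}\|_p)$. So $M_j=e_j+\Lambda^{1/4}r_{j+1}$ satisfies, for some $C_2\geq1$,
\[
M_j\leq\big(\lambda(x_j)+C_2\Lambda^{-1/4}\big)M_{j-1}.
\]

If $j=0$ or $b_j\not\subset[0,\infty)$, then $t\leq\ell_j$ and no correction has yet been made at $t$. In that case $M_j\leq C\Lambda^{-j/2}\sqrt T$. Combining the two cases gives, for all $j\leq N$,
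\begin{equation}\label{eq:prod}
M_j\leq C\sqrt T\prod_{i=1}^j\big(\lambda(x_i)+C_2\Lambda^{-1/4}\big).
\end{equation}

\emph{Averaging over the shifts.} Equation \eqref{eq:cont} is preserved when we average $(h,\zeta)$ over $s\in\ell_{N+1}\{0,\dots,\Lambda^{N+1}-1\}$. For uniform $s$, the first digits of $x_1,\dots,x_N$ in base $\Lambda$ are independent and uniform. By \eqref{eq:prod}, the averaged $\zeta_t$ has norm at most $C\mu^N\sqrt T$, where
\[
\mu=\frac1\Lambda\sum_{n=0}^{\Lambda-1}\max_{[n/\Lambda,(n+1)/\Lambda]}\lambda+C_2\Lambda^{-1/4}.
\]
As $\Lambda\to\infty$, this tends to $\int_0^1\lambda<1$. Fix $\Lambda$ such that $\mu<1$. Finally, $\|c_{b_j}\|_p\leq CM_{j-1}$, so \eqref{eq:prod} gives
\[
\|h_t\|_p\leq1+C\sum_{j=1}^N\ell_j^{-1/2}M_{j-1}\leq C_1^{N+1}
\]
for every shift, and hence for the average. \qed

\section{Generalisation to higher dimension and to Carnot groups}\label{sec:gene}

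\emph{Theorem \ref{thm:main} on Carnot groups.} Let $\mathbb G$ be a Carnot group with Lie algebra $\mathfrak g_1\oplus\mathfrak g_2\oplus\cdots$ and a Euclidean structure on $\mathfrak g_1$. Suppose that the $\mathfrak g_1$-component $D_0$ of $a^{-1}a'$ is not central. Such pairs exist whenever $\mathbb G$ is non-abelian. Since $\mathfrak g_1$ generates the Lie algebra, there is a linear form $\chi$ on $\mathfrak g_2$ such that the antisymmetric map defined by $\Omega v\cdot v'=\chi([v,v'])$ satisfies $\Omega D_0\neq0$.

Let $\Pi$ be the orthogonal projection onto the range $\mathcal V$ of $\Omega$. Then $\Omega$ is invertible on $\mathcal V$, and $\Pi D_0\neq0$. Give $\mathcal V\times\R$ the product of Section \ref{sec:prelim}, with $v\times v'=\Omega v\cdot v'$. In exponential coordinates, $(v,w,\dots)\mapsto(\Pi v,\chi(w))$ is a $1$-Lipschitz homomorphism from $\mathbb G$ onto this group, and it maps Brownian motion to Brownian motion. So it is enough to work on $\mathcal V\times\R$.

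There, \eqref{eq:var} is unchanged. With $\Omega'=(\Omega^T)^{-1}$, take
\[
\Psi_I=g_I+\frac\theta{|I|}z_I\Omega'v_I,\qquad K_I^\pm=\frac12\Big(\Id-\frac\theta{|I|}\big((\Omega'v_I)(\Omega v_I)^T\pm2z_I\Omega'\big)\Big).
\]
Then \eqref{eq:Psi} holds, and so does \eqref{eq:contr}, because $\Omega'\Omega^T=\Id$. The rest of Section \ref{sec:main} applies with $\dim\mathcal V$ horizontal fields at each time. Thus, for $p>1$, every coupling from $(a,a')$ on $\mathbb G$ satisfies the bound of Theorem \ref{thm:main}, with $R_0=|\Pi D_0|$ and constants depending on $p$ and $\Omega$. For the Heisenberg group $\He_n=\mathbb C^n\times\R$, the map $\Omega$ is multiplication by $i$ and $\Pi=\Id$.

\medskip
\emph{The upper bounds on $\He_n$.} After a unitary rotation, $D_0$ lies in the first factor $\mathbb C$. Use a coupling on $\He$ in that factor, and the same Brownian path for both motions in the other factors. The process $(R,Z)$ is then the same as on $\He$. This extends Theorems \ref{thm:L1} and \ref{thm:gain} and the upper bound in Theorem \ref{thm:sharp}.

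\medskip
\emph{The co-adapted lower bound on $\He_n$.} Complete $u_1=u$ into an orthonormal basis with $u_{2j}=iu_{2j-1}$. Put $W=\int u_2\cdot dB$, $\kappa_j=1-u_j\cdot Ju_j$ and $\kappa=\sum_{j\geq2}\kappa_j$. The proof of Lemma \ref{lem:sde} gives the same conclusions, except that now
\[
d\langle Z,W\rangle=R(1-\tfrac{\kappa_2}2)\,dt,\qquad|\beta|\leq\sum_{j=1}^n\sqrt{2\kappa_{2j}}\leq\sqrt{2n\kappa}.
\]
Since $0\leq\kappa_2\leq\kappa$, the proof of Lemma \ref{lem:local} goes through with $\eps$ depending on $n$. Hence all four theorems hold on $\He_n$, with constants depending on $p$ and $n$.

\end{document}
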